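\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Self-similar schemes and the complexity threshold\\ for the domino problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complexity of a Wang tiling is the number of its different $n\times n$ patterns. We show that the domino problem passes from decidable to undecidable at complexity of order exactly
$$
n^2\,\frac{\log\log n}{\log\log\log n}.
$$
If a tile set has a tiling whose complexity is eventually below a small multiple of this function, then it has a periodic tiling or a substitution-like structure, which an algorithm can find. With a large multiple in place of the small one, tile sets can encode the halting problem.
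\end{abstract}

{\bf Keywords:} combinatorics on words, pattern complexity, Wang tiles, substitutions, decidability.

\section{Introduction.}

A basic theme of symbolic dynamics is that a word with few subwords must have a rigid structure. Bounded complexity means eventual periodicity \cite{MH}. Linear complexity means that the Rauzy graphs have a bounded number of forks \cite{Cas}, so that the shape of the word at each scale is described by a bounded amount of data. Repetition of such data corresponds to a substitution. Durand \cite{Dur} expressed this in terms of return words. Belov and Mitrofanov \cite{BM} proved that a uniformly recurrent non-periodic word has a substitutive language exactly when its {\it Rauzy schemes} evolve eventually periodically. They applied this to a decision problem, and pointed to systems of dimension two and higher as a subject for further study.

In dimension two the first decision problem is the {\it domino problem}: does a given finite set of Wang tiles tile the plane? Wang \cite{Wang} gave an algorithm which works whenever there is a periodic tiling or no tiling at all. Berger \cite{Ber} proved that the general problem is undecidable. Many aperiodic tile sets are nevertheless explained by a substitution, such as those of Robinson \cite{Rob} and of Jeandel and Rao \cite{Lab}. Conversely, substitutions can be enforced by tiles \cite{Moz}. Aperiodicity already occurs at complexity of order $n^2$, for instance in the Robinson tiling \cite{Gal}.

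How much complexity does undecidability require? Kari and Moutot \cite{KM} proved that the problem is decidable for systems given by at most $mn$ allowed $m\times n$ patterns, because such a system is empty or has a periodic point. They also proved that it is undecidable for $(1+\varepsilon)mn$ allowed patterns. Thus a bound for one window cannot be pushed further by any constant factor. We consider the growth of the complexity function, and find the threshold in these terms. It lies beyond the range of Wang's algorithm.

Let $p_x(n)$ be the number of different $n\times n$ patterns in a tiling $x$. Put
$$
L(n)=\frac{\log\log n}{\log\log\log n},\qquad
\rho(x)=\limsup_{n\to\infty}\frac{p_x(n)}{n^2L(n)}.
$$
Let ${\rm DP}(\gamma)$ be the domino problem under the promise that the tile set either has no tiling or has at least one tiling $x$ with $\rho(x)\le\gamma$.

\begin{theorem}\label{Main}
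There is a number $\gamma_0$, $0<\gamma_0<\infty$, such that ${\rm DP}(\gamma)$ is decidable for $\gamma<\gamma_0$ and undecidable for $\gamma>\gamma_0$.
\end{theorem}

\begin{corollary}
One algorithm solves the domino problem for all tile sets that have either no tiling or a tiling of complexity $O(n^2)$. It does not need to know the constant in $O(n^2)$.
\end{corollary}

Passing to a higher block presentation does not change $\rho$, so the same statements hold for all subshifts of finite type on $\Z^2$. Theorem \ref{Main} follows from two results. The first uses {\it self-similar schemes}, which play the part of periodic Rauzy schemes. Such a scheme is a finite object. It defines an inflation of patterns, and some power of the inflation fixes a computable tiling.

\begin{theorem}\label{Low}
There is an absolute constant $c>0$ such that every tile set having a tiling $x$ with $\rho(x)\le c$ has a periodic tiling or a self-similar scheme.
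\end{theorem}

\begin{theorem}\label{High}
There are a constant $C$ and a computable sequence of tile sets $\tau_a$ such that it is undecidable whether $\tau_a$ tiles the plane, and every $\tau_a$ which does has a tiling $x$ with $\rho(x)\le C$.
\end{theorem}

The function $L$ arises as follows. Suppose that $p_x(r)\le Fr^2$ for $r\le n$. We show that at each scale the patterns are covered by $O(F)$ patches, and that the overlaps of these patches can be described by $O(F\log F)$ bits. There are about $\log n$ scales. If $F\log F$ is a small multiple of $\log\log n$, two scales have the same description, and this gives the inflation. The main difficulty comes from regions that are periodic in one direction, since a patch can slide along them. For the converse we store $F\log F$ bits at each level of a hierarchical tiling, using only $O(F)$ kinds of blocks of each size.

Several ideas are borrowed. Looking for a repetition among finite descriptions of scales follows \cite{Dur,BM} and, for tilings, Priebe \cite{Pri}. The gluing in Section 3 is related to changes of tile shapes \cite{SW} and to consistency of combinatorial substitutions \cite{JK}. Counting patterns near the end of a periodic region goes back to Boshernitzan \cite{Bos}. Markers chosen as random local minima are used in string algorithms \cite{KK}. The count of scales resembles the $\log\log n$ gap for space complexity \cite{SHL}, and the gain from digits in a large base is familiar from self-assembly \cite{ACGH}.

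Theorem \ref{Low} is proved in Sections 4 and 5, and Theorem \ref{High} in Sections 6--8. We do not determine $\gamma_0$.

\section{Basic definitions.}

A {\it tile set} $\tau$ is a finite set of unit squares with coloured sides. A {\it pattern} is a map from a subset of $\Z^2$ to $\tau$. It is {\it valid} if adjacent tiles have the same colour on their common side. A {\it tiling} is a valid pattern on $\Z^2$.

We write $|z|$ for the maximum norm and put $B_r=\{z\in\Z^2:|z|\le r\}$. The {\it subpattern of $y$ of radius $r$ at $u$} is the pattern $y[u,r]$ given by $z\mapsto y(u+z)$ on $B_r$. A vector $v\ne0$ is a {\it period of $y$ on a set $D$} if $y(z+v)=y(z)$ for all $z\in D$. A tiling is {\it periodic} if it has a period on $\Z^2$. A tile set with a periodic tiling also has a doubly periodic one \cite{Rob}, so such tile sets can be enumerated by an algorithm.

\begin{definition}\label{Scheme}
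Let $s\ge1$, $\lambda\ge150$ and $m\ge1$ be integers, let $s'=\lambda s$, and let $0<\varepsilon\le1/100$ be rational. Let $P_1,\dots,P_m$ be valid patterns on $B_{120s}$, and $P'_1,\dots,P'_m$ valid patterns on $B_{120s'}$. Call a pattern {\it admissible} if each of its subpatterns of radius $30s$ equals $P_i[u,30s]$ for some $i$ and some $|u|\le60s$. These data form a {\it self-similar scheme} if they have the following properties.
\begin{enumerate}
\item If $|u|,|\tilde u|\le90s$ and $P_i[u,22s]=P_j[\tilde u,22s]$, then
$$
P'_i[\lambda u+g,8s']=P'_j[\lambda\tilde u,8s']
$$
for some $g$ with $|g|\le2\varepsilon s'$.
\item If $0<|v|\le6\varepsilon s'$, then $P'_i[u,s']\ne P'_i[u+v,s']$ whenever both sides are defined.
\item Every $P'_i$ is admissible.
\end{enumerate}
\end{definition}

All three properties can be checked by a finite computation.

\section{Properties of self-similar schemes.}

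\begin{proposition}\label{Infl}
A self-similar scheme defines a computable map $\Phi$, the {\rm inflation}, which sends admissible patterns on $B_N$, $N\ge120s$, to admissible patterns on $B_{\lambda N/2}$. Some power of $\Phi$ fixes a computable tiling.
\end{proposition}

\begin{proof}
Fix one representation $P_i[u,30s]$, $|u|\le60s$, for each admissible pattern on $B_{30s}$. Let $x$ be admissible on $B_N$, and put $\Gamma=s\Z^2\cap B_{N-30s}$. For $q\in\Gamma$ let $(i_q,u_q)$ represent $x[q,30s]$, and define the {\it chart}
$$
c_q=P'_{i_q}[\lambda u_q,60s'].
$$
Call $q,\tilde q\in\Gamma$ adjacent if $|q-\tilde q|\le s$. In that case
$$
P_{i_q}[u_q+\tilde q-q,22s]=x[\tilde q,22s]=P_{i_{\tilde q}}[u_{\tilde q},22s].
$$
By property 1 there is a vector $g(q,\tilde q)$ with
\begin{equation}\label{glue}
|g(q,\tilde q)-\lambda(\tilde q-q)|\le2\varepsilon s',\qquad
c_q[g(q,\tilde q),8s']=c_{\tilde q}[0,8s'].
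\end{equation}
It is unique by property 2. If $q_1,q_2,q_3$ are pairwise adjacent, possibly equal, then
$$
c_{q_1}[g(q_1,q_2)+g(q_2,q_3),s']=c_{q_3}[0,s']=c_{q_1}[g(q_1,q_3),s'].
$$
The two centres in $c_{q_1}$ differ by at most $6\varepsilon s'$, so they coincide by property 2. Every closed path in $\Gamma$ can be contracted through such triangles. Hence $g(q,\tilde q)=G(\tilde q)-G(q)$ for a map $G\colon\Gamma\to\Z^2$ with $G(0)=0$. By \eqref{glue}, the map $E(q)=G(q)-\lambda q$ is Lipschitz with constant $\lambda/50$.

Define $(\Phi x)(z)=c_q(z-G(q))$ on the square $G(q)+B_{3s'/4}$. If the squares of $q$ and $\tilde q$ meet, then $\frac{49}{50}\lambda|q-\tilde q|\le\frac32s'$. So $q$ and $\tilde q$ are adjacent, and the two definitions agree by \eqref{glue}.

Extend $E$ coordinatewise to $\R^2$ with the same Lipschitz constant. Let $z\in B_{\lambda N/2}$. By the contraction principle the equation $\lambda\xi+E(\xi)=z$ has a solution, and $|\xi|\le\frac{25}{49}N$. A point $q\in s\Z^2$ nearest to $\xi$ belongs to $\Gamma$, and $|G(q)-z|\le0.51s'$. Since $30s\le s'/5$, the square of $q$ contains $z+B_{30s}$. By property 3, $\Phi x$ is admissible on $B_{\lambda N/2}$.

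The construction commutes with restriction to smaller squares $B_N$. Start with the admissible pattern $P'_1$. The restriction of $\Phi^kP'_1$ to $B_{120s}$ determines that of $\Phi^{k+1}P'_1$. So these restrictions are periodic in $k$ from some $k_0$ on, with some period $l$. The patterns $\Phi^{k_0+jl}P'_1$ and $\Phi^{k_0+(j+1)l}P'_1$ then agree up to radius $120s(\lambda/2)^{jl}$. Their limit is computable and fixed by $\Phi^l$. It is admissible, and hence valid.
\end{proof}

\section{Local periods in tilings of low complexity.}

Throughout this section {\it $\tau$ has no periodic tiling}, and $Y$ is a minimal subshift consisting of $\tau$-tilings. Integers $F\ge2$ and $R_0$ are given such that
\begin{equation}\label{hyp}
Y\text{ has at most }Fr^2\text{ patterns of radius }r\qquad(r=1,\dots,R_0).
\end{equation}

For a primitive vector $e=(e_1,e_2)$ define the {\it band}
$$
\Sigma_h=\Z^2\cap(\R e+[-h,h]^2)=\{z\in\Z^2:|\det(e,z)|\le h(|e_1|+|e_2|)\}.
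$$
If $0\ne v\in\Z e$, then $\Sigma_h\subset B_{h+|v|/2}+\Z v$. We shall use two simple facts.
\begin{itemize}
\item[(B1)] If $v\in\Z e$ is a period of a tiling $y$ on $B_R$, then $y|_{B_R}$ has a unique $v$-periodic {\it extension} $\bar y$ to $B_R+\Z v$. It is valid on $\Sigma_{R-2|v|}$, because a multiple of $v$ moves any two adjacent points of this band into $B_R$.
\item[(B2)] Suppose that two patterns on $\Sigma_h$ have periods in $\Z e$ of length at most $s$, and agree on $\Sigma_h\cap B_{h+s}$. Then they are equal. Indeed, on each line of the band they agree at $\lfloor2s/|e|\rfloor$ consecutive points, and sequences with periods $a,b$ that agree at $a+b$ consecutive places are equal \cite{FW}.
\end{itemize}

\begin{lemma}\label{Fold}
Let $y$ be a valid pattern on a band that contains $u+\Sigma_1$ and $u+w+\Sigma_1$, or on $\Z^2$. If $y(z+w)=y(z)$ for all $z\in u+\Sigma_1$, then $w\in\Z e$.
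\end{lemma}

\begin{proof}
Suppose not. Put $\phi(z)=\det(e,z)$ and $h_0=|e_1|+|e_2|$. We may assume that $u=0$ and $\phi(w)>0$. Let $y'$ be the $w$-periodic pattern on $\Z^2$ that agrees with $y$ on $D=\{0\le\phi<\phi(w)\}$. A point with $-h_0\le\phi<\phi(w)+h_0$ can be moved into $D$ by steps $\pm w$, each of which joins some $z\in\Sigma_1$ to $z+w$. Hence $y'=y$ at all such points. They include all neighbours of points of $D$. So $y'$ is a periodic tiling, a contradiction.
\end{proof}

\begin{lemma}\label{Rep}
If $v$ is a period of $y\in Y$ on $u+B_R$, where $1\le R\le R_0$ is an integer, then $|v|\ge R/(48F)$.
\end{lemma}

\begin{proof}
We may assume that $u=0$ and $r=|v|\le R/20$. Let $v\in\Z e$, and let $\bar y$ be the extension from (B1). For $z\in B_{R/2}$ let $h(z)$ be the least number $h\in\{1,2,4,\dots\}$ such that $\bar y$ has on $z+\Sigma_h$ a period in $\Z e$ of length at most $h$. Then $h(z)<2r$. By the choice of $h(z)$, all periods in $\Z e$ on this band are longer than $h(z)/2$.

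Suppose that $z\ne z'$, $h(z)=h(z')=h$ and $y[z,2h]=y[z',2h]$. By (B2), $z'-z$ is a period of $\bar y$ on $z+\Sigma_h$. By Lemma \ref{Fold} it lies in $\Z e$, and so it is longer than $h/2$. Thus one pattern of radius $2h$ accounts for at most $2R/h+1\le3R/h$ points with $h(z)=h$. Summing over powers of two, we get
$$
R^2\le|B_{R/2}|\le\sum_{h<2r}4Fh^2\cdot\frac{3R}{h}\le48FRr. \qedhere
$$
\end{proof}

\begin{definition}
Fix an integer {\it scale} $s\ge1$. A point $u$ is {\it striped} in $y\in Y$ if $y$ has a period $v$ with $|v|\le s$ on $u+B_{20s}$. The {\it germ} of a striped point is the pattern $z\mapsto\bar y(u+z)$ on the band $\Sigma_{10s}$ in the direction of $v$, where $\bar y$ is the extension from $u+B_{20s}$. The germ of any other point $u$ is $y[u,20s]$.
\end{definition}

\begin{lemma}\label{Germ}
Let $u,u'$ be striped, with periods $v,v'$, and let $|u-u'|\le s$. Then $v$ and $v'$ are parallel, and the two extensions agree on $u+\Sigma_{11s}$.
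\end{lemma}

\begin{proof}
Let $u=0$, and take bands in the direction of $v$. The vector $v'$ is a period of $y$ on $B_{19s}$. Since $\Sigma_1\subset B_{2s}+\Z v$, it is a period of the $v$-periodic extension on $\Sigma_1$. By Lemma \ref{Fold} it is parallel to $v$. Both extensions agree with $y$ on $B_{12s}$, so (B2) applies.
\end{proof}

The case $u=u'$ shows that the germ does not depend on the choice of $v$. The germ of $u$ is determined by $y[u,21s]$, and it determines $y[u,10s]$.

Give the germ of a non-striped point {\it weight} $1$. Give the germ of a striped point weight $s/|v_0|$, where $v_0$ is its shortest period along the band. A {\it box} is a square of $s\times s$ lattice points.

\begin{lemma}\label{Box}
Let $9s\le R_0$, let $y\in Y$, and let $D$ be a box.
\begin{enumerate}
\item The points of $D$ with a given germ are contained in an arithmetic progression with at most $6F+1$ terms. All its terms lie in $D$ and have the same subpattern of radius $10s$.
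\item The total weight of the different germs occurring in $D$ is between $s^2/2$ and $3s^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two non-striped points of $D$ have different germs, since otherwise their difference would be a period making them striped.

By Lemma \ref{Germ}, the germs of all striped points of $D$ have one direction $e$ and are read from one extension $\bar y$. If two such points have the same germ, their difference lies in $\Z e$ by Lemma \ref{Fold}. It is therefore a multiple of $v_0$. Take the progression with step $v_0$ between the extreme occurrences of the germ. Its terms have the same subpattern of radius $10s$ in $\bar y$, and hence in $y$. Lemma \ref{Rep} with $R=9s$ gives $|v_0|\ge s/(6F)$. This proves the first assertion.

The progression has at most $1+s/|v_0|\le2s/|v_0|$ terms. So the number of occurrences of any germ in $D$ is at most twice its weight, which gives the lower bound. The germs of the striped points of $D$ on one line parallel to $e$ are translates of each other along $e$. There are at most $|v_0|/|e|$ different ones, with total weight at most $s/|e|$. The function $\det(e,\cdot)$ takes at most $2s|e|$ values on $D$. So striped points contribute at most $2s^2$, and the others at most $s^2$.
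\end{proof}

\begin{lemma}\label{Cover}
Let $t\ge1$ be an integer with $21t\le R_0$. There are $y_1,\dots,y_m\in Y$, $m\le441F$, such that every pattern of radius $t$ in $Y$ equals $y_i[u,t]$ for some $i$ and some $|u|\le2t$.
\end{lemma}

\begin{proof}
We use the scale $t$. First we show that every pattern $P$ of radius $t$ has an occurrence whose centre is within distance $t$ of a non-striped point.

Suppose not, and let $y[0,t]=P$. Then $0$ is striped, with some period $v$. Let $u$ be any point with $y[u,21t]=y[0,21t]$. If $u+kv$ has the same germ as $0$, then $P$ occurs there, so the points $u+(k\pm1)v$ are striped. By Lemma \ref{Germ} they have this germ too. By induction this holds for all $k\in\Z$, and hence $y(u+z)=y(z)$ for all $z\in\Sigma_1$. As $Y$ is minimal, such points $u$ occur in every sufficiently large square. One of them is not parallel to $v$, contrary to Lemma \ref{Fold}.

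Now choose $y_1,y_2,\dots\in Y$ for as long as possible, so that $0$ is non-striped in each of them and
$$
y_j[0,20t]\ne y_i[u,20t]\qquad(i<j,\ |u|\le t).
$$
Consider the patterns $y_i[u,21t]$ with $u\in\{0,\dots,t-1\}^2$. An equality $y_i[u,21t]=y_j[u',21t]$ with $i\le j$ implies $y_j[0,20t]=y_i[u-u',20t]$. This forces $i=j$, and then $u=u'$ because $0$ is non-striped. Hence $mt^2\le F(21t)^2$.

When the process stops, the subpattern of radius $20t$ at every non-striped point has the form $y_i[u,20t]$ with $|u|\le t$. Together with the first step, this proves the lemma.
\end{proof}

\section{Obtaining schemes from tilings.}

We keep the assumptions of Section 4. Let $630s\le R_0$. Take $y_1,\dots,y_m$ from Lemma \ref{Cover} with $t=30s$, and consider germs at the scale $s$. The number of overlapping pairs among these $m$ patches may be of order $F^2$, which is too many to list. We shall describe all overlaps through $O(F)$ germs.

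A {\it window} of $y_i$ is a square $u+B_s$ with $|u|\le90s$. Given a linear order on the germs, the {\it anchor} of a window is the least germ occurring in it. Partition $\Z^2$ into boxes with lower left corners in $s\Z^2$. The boxes meeting $B_{91s}$ will be called {\it grid boxes}. Their number is $b=183^2$, and every window contains one of them.

\begin{lemma}\label{Anchor}
The order can be chosen so that there are at most $6b^2m$ pairs $(i,\ell)$ in which $\ell$ is the anchor of a window of $y_i$.
\end{lemma}

\begin{proof}
Order the germs by independent exponential random variables, the rate for a germ $\ell$ being its weight $w(\ell)$. If $\ell$ is an anchor in $y_i$, then it occurs in a grid box, and it is less than or equal to all germs of some grid box $D$. For given $\ell$ and $D$ the latter event has probability at most $2w(\ell)/s^2$, by the lower bound in Lemma \ref{Box}. By the upper bound, the germs occurring in the grid boxes of $y_i$ have total weight at most $3bs^2$. Summing over $\ell$ and $D$, we see that the expected number of anchors in $y_i$ is at most $6b^2$.
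\end{proof}

Fix such an order, and number the germs that serve as anchors. For each pair $(i,\ell)$ from Lemma \ref{Anchor} and each grid box in which $\ell$ occurs in $y_i$, take the progression from Lemma \ref{Box}. Make a record consisting of
\begin{itemize}
\item the index $i$, the number of $\ell$, and the number of terms;
\item the first and last terms, divided by $s$, with coordinates rounded down to multiples of $\varepsilon=1/(300F)$.
\end{itemize}
The {\it code of the scale $s$} is the number $m$ together with the list of these records. There are $O(F)$ records, each with $F^{O(1)}$ possible values. So there is an absolute constant $C_1$ such that the number of possible codes is at most
\begin{equation}\label{codes}
F^{C_1F}.
\end{equation}

\begin{lemma}\label{Same}
Suppose that the scales $s$ and $s'=\lambda s$ have the same code, where $\lambda\ge150$ is an integer and $630s'\le R_0$. Then $\tau$ has a self-similar scheme.
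\end{lemma}

\begin{proof}
Let $y_i$ and $y'_i$ be the tilings chosen for the two scales. Put $P_i=y_i[0,120s]$ and $P'_i=y'_i[0,120s']$. Property 3 of Definition \ref{Scheme} follows from Lemma \ref{Cover}. Property 2 follows from Lemma \ref{Rep}, since $6\varepsilon<1/(48F)$.

To prove property 1, let $y_i[u,22s]=y_j[\tilde u,22s]$ with $|u|,|\tilde u|\le90s$. Corresponding points of the windows at $u$ and $\tilde u$ have equal germs. So these windows have the same anchor, which occurs at $a=u+d$ and $\tilde a=\tilde u+d$ for some $|d|\le s$. The points $a,\tilde a$ are terms of recorded progressions. Let $a',\tilde a'$ be the terms with the same indices in the corresponding progressions at the scale $s'$. Corresponding terms are the same convex combinations of the endpoints, so
$$
|a'-\lambda a|\le\varepsilon s',\qquad|\tilde a'-\lambda\tilde a|\le\varepsilon s'.
$$
The two records contain the same germ number, so $y'_i[a',10s']=y'_j[\tilde a',10s']$. Move both centres by the vector $\lambda\tilde u-\tilde a'$, whose length is at most $2s'$. We obtain property 1 with $g=(a'-\lambda a)-(\tilde a'-\lambda\tilde a)$.
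\end{proof}

\medskip
\noindent{\bf Completion of the proof of Theorem \ref{Low}.}
Put $c=1/(20C_1)$. Suppose that $\tau$ has no periodic tiling and that $\rho(x)\le c$. Let $Y$ be a minimal subshift in the orbit closure of $x$. The function $L$ is eventually increasing and unbounded. Hence for large $n$ we have $p_x(l)\le2cL(n)l^2$ for all $1\le l\le n$. So \eqref{hyp} holds with
$$
F=\lceil18cL(n)\rceil,\qquad R_0=\lfloor(n-1)/2\rfloor.
$$
Here $F\log F=(18c+o(1))\log\log n$. By \eqref{codes} there are at most $(\log n)^{9/10+o(1)}$ codes. The number of scales $s=256^i\le R_0/630$ has order $\log n$. For large $n$ two of them have the same code, and Lemma \ref{Same} applies. \qed

\section{Pyramids.}

We turn to Theorem \ref{High}. The dyadic subsquares of a square of side $2^K$ are called {\it cells}. A cell of side $2^k$, $0\le k\le K$, has {\it level} $k$, and its four quarters are its {\it children}. A {\it pyramid of height $K$} is a labelling of all cells by letters of a finite alphabet.

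{\it Local rules} specify the allowed labels at level $0$, the allowed pairs of labels on horizontally and on vertically adjacent cells of one level, and the allowed labellings of a cell together with its children. A pyramid is {\it valid} if it obeys the rules. A {\it $k$-block} is a $3\times3$ array of cells of level $k$, with the labels of these cells and of all their descendants, considered up to translation.

\begin{lemma}\label{Pyr}
From local rules one can compute a tile set $\tau$ with the following properties.
\begin{enumerate}
\item If $\tau$ tiles the plane, there are valid pyramids of every height.
\item Suppose that a family of valid pyramids of unbounded heights contains, for each $k$, at most $t_k$ different $k$-blocks and at most $a_k$ different labels at levels $\ge k$. Then $\tau$ has a tiling $x$ with
$$
p_x(2^k)\le C_2\,a_k^{C_2}\,4^k\,t_k\qquad\text{for all }k,
$$
where $C_2$ is an absolute constant.
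\end{enumerate}
\end{lemma}

\begin{proof}
We use Robinson's tiles \cite{Rob}, regarded as Wang tiles. They are {\it crosses}, each facing one of four diagonal directions, and horizontal and vertical {\it arms}. A {\it supertile} of order $0$ is a cross with the odd parity marks. A supertile of order $K+1$ consists of four supertiles of order $K$ whose central crosses face a new central cross, separated by a row and a column of arms. We place a supertile of order $K$ on $\{1,\dots,2^{K+1}-1\}^2$, and write $\nu$ for the $2$-adic valuation. The following standard facts about them are needed.
\begin{itemize}
\item Supertiles are valid, and every tiling contains supertiles of all orders.
\item The tile at $(i,j)$ is a cross, a vertical arm or a horizontal arm according as $\nu(i)=\nu(j)$, $\nu(i)>\nu(j)$ or $\nu(i)<\nu(j)$. The parity marks distinguish the crosses with $\nu=0$.
\item If $i$ and $j$ are divisible by $2^{k+1}$, the pattern at distance less than $2^{k+1}$ from $(i,j)$ is determined by the tile at $(i,j)$ and the directions of the four surrounding supertiles of order $k$.
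\end{itemize}

Identify the crosses with $\nu=k$ with the cells of level $k$. Let each cross carry a {\it record}: its direction, the label of its cell and, if $k>0$, the labels of the children. Only records that obey the rules are allowed. Let every horizontal or vertical segment between consecutive crosses carry the records of its two ends, as a constant signal.

A horizontal segment contains exactly one vertical arm, at its midpoint. There we check the horizontal adjacency rule, and we treat vertical segments in the same way. If the ends of a horizontal segment face towards each other, they have the same parent. This parent is an end of the vertical segment through the midpoint, on the side they face. At the midpoint we then also compare their labels with the record of the parent. This defines $\tau$. A decorated supertile of order $K$ yields a valid pyramid of height $K$, which proves the first assertion.

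Conversely, a valid pyramid decorates a supertile. Segments that run into the boundary contain no midpoint, and receive a dummy record for the missing end. Let $x$ be a limit of such supertiles, centred at the origin, for pyramids of the given family with heights tending to infinity.

Any $2^k\times2^k$ square of $x$ lies in the open square of radius $2^{k+1}$ around a cross of level $k$, in one of $O(4^k)$ positions. There are $O(1)$ possibilities for the Robinson tiles in this open square. The signals on its rows and columns with $\nu\le k$ are determined by the $k$-block around the cross and $O(1)$ directions. There remain two rows and two columns with $\nu>k$. They carry $O(1)$ labels, all from levels $\ge k$. The estimate follows.
\end{proof}

\section{Construction of the local rules.}

We use deterministic machines whose tape is a finite row of {\it registers}. A register holds a symbol from a fixed finite alphabet and a non-negative integer. An {\it instruction} applies to a given state, a given symbol under the head and a given outcome of the test whether the number under the head is zero. It changes the state and this symbol, and adds $-1$, $0$ or $1$ to the number. It then moves the head by $-1$, $0$ or $1$, or else, at the right end, appends a new register and moves onto it. A new register holds the blank symbol and $0$. The initial tape is one new register. A machine halts when no instruction applies.

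Let $\kappa_1,\kappa_2,\dots$ be the successive configurations. Let $\sigma_j$ be the largest of all tape lengths and all numbers in $\kappa_1,\dots,\kappa_j$.

\begin{lemma}\label{Mach}
There is a computable sequence of machines $M_a$ for which halting is undecidable, with the following properties. After finitely many steps, $M_a$ uses only instructions from a finite set independent of $a$. If $M_a$ does not halt, then $\sigma_j\le C_3\log j/\log\log j$ for all large $j$, where $C_3$ is an absolute constant.
\end{lemma}

\begin{proof}
Fix a two-counter machine $U$ whose halting on input $(a,0)$ is undecidable \cite{Min}. The machine $M_a$ writes $(a,0)$ in its first two registers and then runs a fixed program. The rest of the tape consists of {\it digits}. The $d$-th digit is a pair of registers whose numbers have sum $d$, so it has $d+1$ values.

In round $r$ the program appends the $r$-th digit, by copying the previous sum one unit at a time and adding one. It then runs the digits through all $(r+1)!$ combinations, as an odometer, and performs one step of $U$. During round $r$ we have $\sigma_j\le a+2r+2$ and $j\ge r!$.
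\end{proof}

Fix $M=M_a$. We now describe local rules for it. One part of the label is common to all cells of a level. It declares some levels {\it active}; these are $k_0=0$, $k_1=6$ and further levels $k_2<k_3<\cdots$. The level $k_j$, $j\ge1$, carries the parity of $j$, an instruction $\delta_j$ and, for $j\ge2$, a copy of $\delta_{j-1}$. The instruction $\delta_1$ starts in the initial state, and $\delta_{j+1}$ starts in the state where $\delta_j$ ends. Inactive levels pass this information upwards.

A cell of level $k_j$ is called a {\it $j$-cell}. For $j\ge1$ it is an array of $N_j\times N_j$ cells of level $k_{j-1}$, where $N_j=2^{k_j-k_{j-1}}$. We call them its {\it pixels}, and give them coordinates $-N_j/2\le\xi,\eta<N_j/2$. The label of a $j$-cell, $j\ge1$, includes its {\it type}. The type consists of the flags and the symbol mentioned in rules 1--3 below.

\begin{enumerate}
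\item {\bf Marks.} A $j$-cell may have one marked column of pixels, with abscissa $\alpha$, and one marked row, with ordinate $\beta$. Flags tell which marks are present and whether $\alpha=0$ and whether $\beta=0$.

\item {\bf Links.} A $j$-cell may be flagged as {\it left-linked}. If it is, and it has a left neighbour, then both have marked rows, and its $\beta$ exceeds that of the neighbour by $1$. The flag {\it down-linked} means the same for $\alpha$ and the lower neighbour.

\item {\bf Tokens.} A $j$-cell with both marks may be flagged as a {\it token}, and then it carries a tape symbol. Its {\it position} and {\it number} are $(\alpha,\beta)$ for even $j$, and $(\beta,\alpha)$ for odd $j$.

A token may be flagged as {\it new} only if $j=1$ or $\delta_{j-1}$ appends a register. A new token has the blank symbol and $\alpha=\beta=0$.

Any other token has $j\ge2$ and one distinguished pixel $(\xi_0,\eta_0)$, its {\it source}, which is itself a token. The pixels from $(0,\eta_0)$ to $(\xi_0,\eta_0)$ form the {\it horizontal chain}. All of them except the leftmost must be left-linked, and the pixel $(0,\eta_0)$ must have $\beta=0$. The {\it vertical chain} from $(\xi_0,0)$ to $(\xi_0,\eta_0)$ obeys the same conditions with down-links and $\alpha$. Consequently
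\begin{equation}\label{source}
\xi_0=\beta(\text{source}),\qquad\eta_0=\alpha(\text{source}).
\end{equation}
The symbol of the token and the vector $(\alpha-\xi_0,\beta-\eta_0)\in\{-1,0,1\}^2$ are prescribed as follows. The position of the token is that of the source minus the move of the head in $\delta_{j-1}$. The symbol and number are those of the source, changed according to $\delta_{j-1}$ if the source has position $0$.

\item {\bf Tests.} For $j\ge2$, the lower left pixel of every $j$-cell is a token of position $0$. Its symbol and the outcome of the zero test on its number are those to which $\delta_{j-1}$ applies.

\item {\bf Rulers.} Let $j\ge1$, let $k\ge k_j+5$, and suppose that the levels $k_j+1,\dots,k$ are inactive. Then each cell of level $k$ has a descendant of level $k-4$ in whose bottom row all $j$-cells, except possibly the first, are left-linked.
\end{enumerate}

These conditions are expressed by local rules in the following way. An active cell passes its type down as far as its pixels. At the same time each of these descendants learns which sides of the active cell it touches, and the signs of the coordinates of its lower left pixel. A pixel has bits for lying on the marked row, on the row just above it, on the marked column, on the column just to the right of it, on either chain, and for being the source.

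Row and column bits propagate as far as the sides. Chain bits propagate from the source towards the axes. Links are checked by comparing these bits across a common side. By \eqref{source} and the alternation with the parity of $j$, the vector in rule 3 depends only on that parity, on $\delta_{j-1}$ and on the type of the source. It is checked at the source and its four neighbours.

Finally, some information is computed upwards from the pixels. An inactive cell records whether it contains zero, one or more sources, and likewise for pixels of marked rows on the left side and of marked columns on the bottom side. It also records whether the first pixel of its bottom row is left-linked, whether all the others are, and, for each depth from $1$ to $4$, whether it has an inactive descendant at that depth with the latter property. This suffices to check the existence and uniqueness conditions, and rule 5. Note that the label of an inactive cell is determined by its level and the labels of the pixels in it.

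\begin{lemma}\label{Sound}
If $M$ halts, the heights of valid pyramids are bounded.
\end{lemma}

\begin{proof}
Rule 5 gives $2^{k-4-k_j}$ consecutive $j$-cells with different values of $\beta$. So at most $4+\log_2N_j$ inactive levels follow $k_j$. In particular $N_{j+1}\le32N_j$, and a sufficiently high pyramid has any prescribed number of active levels.

We claim that if the level $k_j$ is present, then $\delta_1,\dots,\delta_{j-1}$ are the first steps of $M$, and every token of level $k_j$ describes a register of $\kappa_j$. This means that the register at the given position relative to the head exists and holds the given symbol and number.

For $j=1$ all tokens are new, and the claim holds. Suppose that it holds for $j$ and that the level $k_{j+1}$ is present. The instruction $\delta_j$ starts in the state of $\kappa_j$. By rule 4 it applies to the register under the head, so it is the next step of $M$. Rule 3 now gives the claim for $j+1$. If $M$ halts, the number of active levels is therefore bounded.
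\end{proof}

\section{Standard pyramids and their complexity.}

Suppose that $M$ does not halt. Let $\delta_j$ be its $j$-th step, and let $N_j$ be the least power of two with $N_j\ge\max(64,8\sigma_j)$. This fixes the active levels. We have $N_1=64$ and $N_j\le N_{j+1}\le2N_j$. All implied constants in this section are absolute.

We define {\it standard $j$-cells}, together with the labels of their descendants, by induction on $j\ge1$. They are:
\begin{itemize}
\item the empty cell, which has no marks;
\item cells $H_\beta$ with only a marked row and cells $V_\alpha$ with only a marked column, where $|\alpha|,|\beta|\le N_j/8$;
\item one token for each register of $\kappa_j$.
\end{itemize}
Each may be supplied with link flags. There are $O(N_j)$ standard $j$-cells.

For $j=1$ the marks determine the pixels. Let $j\ge2$ and $N=N_j$. In the lower left corner put the token of the register under the head in $\kappa_{j-1}$. If the cell is a token that is not new, take for its source the token of the same register in $\kappa_{j-1}$, placed according to \eqref{source}. Fill the other places of the chains with the cells $H_\xi$ and $V_\eta$, and set the links required by rule 3.

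Call the marked row, the row above it and the row of the source {\it busy}, whenever they exist, and define busy columns in the same way. The busy rows lie among three consecutive rows and have $|\eta|\le N/8+1$. The same holds for columns.

For a power of two $W$ with $2\le W\le N/32$, a {\it $W$-slot} is a segment of pixels
$$
\{lW,\dots,lW+W-1\}\times\{\eta\},\qquad l\in\Z,\quad\eta\text{ an odd multiple of }W.
$$
The slots are pairwise disjoint and avoid the lower left corner. If a $W$-slot is at distance greater than $W$ from all busy lines of the cell, {\it fill} it with $H_0,\dots,H_{W-1}$, all but the first left-linked. These are standard $(j-1)$-cells, since $W\le N_{j-1}/16$. All remaining pixels are empty.

Rules 1--4 hold by construction. A dyadic square of $16W\times16W$ pixels contains eight rows of sixteen $W$-slots. The busy lines exclude at most two of these rows, and at most four slots in each other row. So rule 5 holds as well. Thus the empty standard cells form a family of valid pyramids of unbounded heights. Let $t_k$ be the number of $k$-blocks in this family.

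\begin{lemma}\label{Count}
If $j\ge2$ and $k_{j-1}\le k<k_j$, then $t_k=O(N_j)$.
\end{lemma}

\begin{proof}
Put $N=N_j$ and $w=2^{k-k_{j-1}}$. A $k$-block is determined by the contents of a square $Q$ of $3w\times3w$ pixels, aligned at multiples of $w$. This square lies in one $j$-cell or in a $2\times2$ array of them. Call a busy line of a $j$-cell met by $Q$ {\it near} if its distance from $Q$ is at most $w$.

The near lines determine which slots with $W\le w$ in $Q$ are filled. Only $O(1)$ larger slots meet $Q$, and those with $W\ge4w$ all lie in one row. At the cost of a constant factor we may fix the following data:
\begin{itemize}
\item the types of the $j$-cells met by $Q$, and the location of their sides and axes within $Q$;
\item the signs of the coordinates in $Q$, and the position of $Q$ modulo $4w$;
\item which of the slots with $W\ge2w$ meeting $Q$ are filled;
\item on which sides of $Q$ the sources lie.
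\end{itemize}
There are four cases.

{\it 1. No line is near.} Then $Q$ contains no marks or chains. It remains to specify the length $W\ge4w$ of the long slots, if there are any, and the abscissa of $Q$ modulo $W$. This gives at most $1+\sum_WW/w=O(N)$ possibilities.

{\it 2. $Q$ lies in one $j$-cell, and there are near lines of one direction only.} Suppose they are rows; columns are treated in the same way. All points of $Q$ are within distance $4w$ of a busy line, so no filled slot with $W\ge4w$ meets $Q$. There are $O(w)$ choices for the busy rows relative to $Q$, together with their roles. There are at most $N/w$ choices for the abscissa of $Q$, and this fixes the part of the horizontal chain in $Q$. The total is $O(N)$.

{\it 3. $Q$ lies in one $j$-cell, and there are near lines of both directions.} Then $Q$ has $O(1)$ positions in each of the $O(N)$ standard $j$-cells.

{\it 4. $Q$ meets several $j$-cells, and some line is near.} First let $w=1$. The square $Q$ is too close to a side to meet a chain. Its contents are determined by $O(1)$ bits and its position modulo $N$, which has $O(N)$ values. Together with cases 1--3, this proves
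\begin{equation}\label{active}
t_{k_{j-1}}=O(N_j)\qquad\text{for every }j\ge2.
\end{equation}

For general $w$, the square $Q$ has only $O(1)$ positions in a given $2\times2$ array of $j$-cells. This is clear if $w>N/32$. Otherwise the busy lines parallel to a side crossed by $Q$ are too far away to be near. So $Q$ is within $O(w)$ of a point where a busy line meets a side. The number of $2\times2$ arrays is $O(t_{k_j})$, and by \eqref{active} this is $O(N_{j+1})=O(N)$.
\end{proof}

\medskip
\noindent{\bf Completion of the proof of Theorem \ref{High}.}
Let $\tau_a$ be the tile set given by Lemma \ref{Pyr} for the rules of $M_a$. If $M_a$ halts, then $\tau_a$ has no tiling, by Lemma \ref{Sound}.

Suppose that $M_a$ does not halt. In Lemma \ref{Count} we have $j\le k+1$, so Lemma \ref{Mach} gives $t_k=O(\log k/\log\log k)$ for large $k$. For large $k$ the levels $\ge k$ carry only instructions from the fixed finite set, so the number of labels on them is bounded by an absolute constant. Apply Lemma \ref{Pyr} and take $k=\lceil\log_2n\rceil$. We obtain a tiling with $p_x(n)\le Cn^2L(n)$ for all large $n$, where $C$ does not depend on $a$. \qed

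\medskip
\noindent{\bf Proof of Theorem \ref{Main}.}
Given $\tau$, search in parallel for a square that cannot be tiled, for a doubly periodic tiling, and for a self-similar scheme. In the first case there is no tiling. In the other two there is one, by Proposition \ref{Infl}. By compactness and Theorem \ref{Low}, one of the searches succeeds on every instance of ${\rm DP}(c)$. By Theorem \ref{High}, ${\rm DP}(C)$ is undecidable. An algorithm for ${\rm DP}(\gamma)$ also works for all smaller $\gamma$. So we may take for $\gamma_0$ the supremum of the $\gamma$ for which ${\rm DP}(\gamma)$ is decidable, and $c\le\gamma_0\le C$. \qed

\begin{remark}
The order of growth in Theorem \ref{Low} is also exact. The same search shows that some $\tau_a$ has a tiling with $\rho\le C$, but has neither a periodic tiling nor a self-similar scheme.
\end{remark}

\end{document}
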